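# A short proof that combinatorial cost is the cost of the local-global limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abért and Tóth proved that the combinatorial cost of a local-global convergent graph sequence equals the cost of its limit. We give a one-page proof. A fixed local rule turns *every* vertex colouring into an $L$-bi-Lipschitz rewiring, and every such rewiring arises in this way. The optimal density of a rewiring is therefore the minimum of one linear functional over the set of coloured neighbourhood statistics. Local-global convergence is, by definition, convergence of these sets.

## 1. Introduction

Cost was introduced by Levitt [10] and developed by Gaboriau [5]. Elek [4] defined an analogue for sequences of finite graphs, the combinatorial cost $\operatorname{cc}$. Local-global convergence is due to Bollobás and Riordan [2], and Hatami, Lovász and Szegedy [6] showed that its limits are represented by graphings. The main theorem of Abért and Tóth connects these notions, which are defined in Section 2.

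**Theorem 1** ([1, Theorem 1]). *Let $(G_n)$ be a sequence of finite graphs of uniformly bounded degree that converges locally-globally to a graphing $G$. Then*
$$\operatorname{cost}(G)=\operatorname{cc}(G_n).$$
*Moreover, the infimum defining $\operatorname{cc}(G_n)$ may be taken over rewirings whose edge densities converge.*

### Previous proofs

I know of two.

Abért and Tóth [1, §3.1] colour each vertex by a decorated copy of its neighbourhood and transfer this colouring approximately to the limit. The transferred colours may misdescribe the neighbourhoods or contradict one another. The proof therefore isolates four kinds of defect, bounds their measure, reconstructs the rewiring away from them, and estimates the price of patching them. The argument is repeated for the reverse inequality, using a lemma of Gaboriau, and again for the last assertion.

Independently, Carderi, Gaboriau and de la Salle [3] proved a more general theorem for ultraproducts of measured groupoids. It gives the equality in Theorem 1 when combined with their theorem that cost is invariant under weak equivalence. This route requires a theory of cost on non-standard probability spaces.

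### What is new

The contribution is a simpler proof, based on an exact formula (Proposition 2) that I have not found in the literature. Write $c_L(G)$ for the infimal edge density of an $L$-bi-Lipschitz rewiring of $G$. The formula is
$$c_L(G)=\min_{P\in Q^C_{G,L^2}}\int f\,dP .$$
Here $Q^C_{G,L^2}$ is one of the sets that define local-global convergence, and $C$ and $f$ depend only on $L$ and the degree bound.

The formula concerns one graph at a time. It holds because our colours assert nothing about the graph, so no colouring is invalid. This removes the transfer of rewirings between graphs, the consistency conditions, the defect sets and their error estimates. Both inequalities and the last assertion of Theorem 1 follow together, without ultraproducts.

The ingredients have precedents. Describing rewirings by colourings is the plan of [1]. Recording edges by lists stored at their endpoints appears in [6, §2]. Adding back the edges that have no short detour is a standard device of cost theory, and Lemma 3 is Gaboriau's [5, Proposition IV.35]. We include its proof, so no theorem about cost is assumed.

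## 2. Definitions

Graphs are simple and are identified with their symmetric edge sets. For a graph $H$, write $N_H(x)$ for the set of neighbours of $x$, write $d_H$ for the path distance, and put
$$H^L=\{(x,y):0<d_H(x,y)\le L\}.$$

**Graphings and cost.** Let $X$ be a Polish space with a Borel probability measure $\mu$. A *graphing* is a bounded-degree Borel graph $G$ on $X$ such that
$$\int_A|N_G(x)\cap B|\,d\mu(x)=\int_B|N_G(x)\cap A|\,d\mu(x)$$
for all Borel $A,B\subseteq X$. A finite graph with the uniform measure is a graphing. The *edge density* is $e(G)=\frac12\int\deg_G\,d\mu$, which is $|E(G)|/|V(G)|$ in the finite case.

A graphing $K$ on $(X,\mu)$ *generates* $G$ if almost every point has the same connected component in $K$ as in $G$. The *cost* of $G$ is the infimum of $e(K)$ over such $K$.

**Rewirings.** An *$L$-rewiring* of $G$ is a Borel graph $H$ on $X$ with
$$H\subseteq G^L\quad\text{and}\quad G\subseteq H^L .$$
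Equivalently, $d_H/L\le d_G\le L\,d_H$. Let $c_L(G)$ be the infimum of $e(H)$ over all $L$-rewirings, as in [1, §6] and [3].

A *rewiring* of a sequence $(G_n)$ of finite graphs is a sequence $(H_n)$ of $L$-rewirings with $L$ independent of $n$. The *combinatorial cost* is the infimum of $\liminf_n e(H_n)$ over all rewirings. For fixed $L$, each $H_n$ can be chosen optimally, so
$$\operatorname{cc}(G_n)=\inf_L\,\liminf_{n}\,c_L(G_n).\tag{1}$$

**Local-global convergence.** Fix a degree bound $D$. For a finite set $C$, let $U_r^C$ be the finite set of isomorphism types of rooted $C$-coloured graphs of radius at most $r$ and degree at most $D$. Colourings need not be proper.

For a Borel colouring $\varphi:X\to C$, let $P_{G,r}[\varphi]$ be the law on $U_r^C$ of the coloured graph induced on the $r$-ball around a $\mu$-random root. Let $Q^C_{G,r}$ be the closure of the set of these laws in total variation distance. It is compact. We say that $G_n\to G$ *locally-globally* if $Q^C_{G_n,r}\to Q^C_{G,r}$ in Hausdorff distance for all $r$ and $C$.

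**Standard facts.** Every Borel subgraph of a power of a graphing is a graphing, since preservation of $\mu$ depends only on the connectedness relation [8]. All sets and maps constructed below are Borel by the Lusin–Novikov theorem.

We also use greedy colouring in its Borel form [9]: *a Borel graph with all degrees less than $m$ has a proper Borel $m$-colouring.* Here is the proof. Take a countable base $(V_j)$ of $X$. Put $x$ in $X_j$ if $V_j$ is the first basic set that contains $x$ and none of its neighbours. The $X_j$ are independent Borel sets that partition $X$. Colour $X_1,X_2,\dots$ in turn, giving each point the least colour not yet used on its neighbours.

## 3. The proof

Let $G$ be a graphing of degree at most $D$. For a Borel graph $H\subseteq G^L$, define its *repair* by
$$\rho_L(H)=H\cup(G\setminus H^L).$$
This is always an $L$-rewiring of $G$: it lies in $G^L$, and each edge of $G$ either lies in $H^L$ or has been added. If $H$ is already an $L$-rewiring, then $\rho_L(H)=H$.

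**Proposition 2.** *For all $D$ and $L$ there are a finite set $C$ and a function $f:U^C_{L^2}\to\mathbb R$ such that every graphing $G$ of degree at most $D$ satisfies*
$$c_L(G)=\min_{P\in Q^C_{G,L^2}}\int f\,dP.\tag{2}$$

*Proof.* Let $m=(D+1)^{2L}$, $[m]=\{1,\dots,m\}$ and $C=[m]\times2^{[m]}$. A Borel colouring $\varphi=(a,S):X\to C$ gives each vertex $x$ a *name* $a(x)$ and a *list* of names $S(x)$. Join two nearby vertices when each lists the other's name:
$$H_\varphi=\{(x,y)\in G^L:\ a(y)\in S(x)\text{ and }a(x)\in S(y)\}.$$
For every $\varphi$, the graph $\rho_L(H_\varphi)$ is an $L$-rewiring.

*Every $L$-rewiring $H$ arises in this way.* The degrees of $G^{2L}$ are less than $m$. Let $a$ be a proper Borel $m$-colouring of $G^{2L}$, and put $S(x)=a(N_H(x))$. Clearly $H\subseteq H_\varphi$. Conversely, if $(x,y)\in H_\varphi$, then $a(y)=a(z)$ for some $z\in N_H(x)$. Since $d_G(y,z)\le2L$, this forces $y=z$. Thus $H_\varphi=H$, and so $\rho_L(H_\varphi)=H$.

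*The rule is local.* For any $\varphi$, the degree of $x$ in $\rho_L(H_\varphi)$ is determined by $N_G(x)$ and the $H_\varphi$-paths of length at most $L$ starting at $x$. Expanding each step of such a path into a shortest $G$-path gives a walk of length at most $L^2$ from $x$. These paths are therefore the same whether we apply the rule to $(G,\varphi)$ or only to the coloured $L^2$-ball around $x$.

For $B\in U^C_{L^2}$, let $f(B)$ be half the degree of the root after the rule, including the repair, is applied to $B$. By locality,
$$e\bigl(\rho_L(H_\varphi)\bigr)=\int f\,dP_{G,L^2}[\varphi]\qquad\text{for every }\varphi .$$
Taking the infimum over $\varphi$ gives (2). ∎

**Lemma 3** (Gaboriau). *Every graphing $G$ satisfies $\operatorname{cost}(G)=\inf_L c_L(G)$.*

*Proof.* Every $L$-rewiring generates $G$, so $\operatorname{cost}(G)\le c_L(G)$.

Conversely, let $K$ generate $G$, and put $K_L=K\cap G^L$. Then
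$$c_L(G)\le e\bigl(\rho_L(K_L)\bigr)\le e(K)+e\bigl(G\setminus(K_L)^L\bigr).$$
Almost every $x$ is joined to each of its $G$-neighbours by a $K$-path inside its $G$-component. For all large $L$, these finitely many paths have length at most $L$ and all their edges lie in $G^L$. So the degree of $x$ in $G\setminus(K_L)^L$ is eventually $0$. This degree is at most $D$, so the last term above tends to $0$ by bounded convergence. Hence $\inf_Lc_L(G)\le e(K)$. ∎

*Proof of Theorem 1.* The minimum of a fixed linear functional over a compact set of laws is continuous in Hausdorff distance. So (2) gives $c_L(G_n)\to c_L(G)$ for every $L$. By (1) and Lemma 3,
$$\operatorname{cc}(G_n)=\inf_L\,\lim_n\,c_L(G_n)=\inf_L c_L(G)=\operatorname{cost}(G).$$
For the last assertion, let $H_{n,L}$ be an $L$-rewiring of $G_n$ with the fewest edges. For each $L$, the densities $e(H_{n,L})=c_L(G_n)$ converge, and the infimum of their limits is $\operatorname{cc}(G_n)$. ∎

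## 4. Remarks

1. The proof does not need the $G_n$ to be connected, or even finite. For a sequence of graphings, replace optimal $L$-rewirings by ones within $1/n$ of optimal. The proof of Lemma 3 uses no degree bound on $K$, so it also covers the definition of cost that allows generators of unbounded degree.

2. Since $0\le f\le\frac12(D+1)^L$, formula (2) gives an explicit estimate. Any two graphings of degree at most $D$ satisfy
$$|c_L(G)-c_L(G')|\le\tfrac12(D+1)^L\,d_{\mathrm{Haus}}\bigl(Q^C_{G,L^2},\,Q^C_{G',L^2}\bigr),$$
where the underlying metric is $d_{TV}(P,P')=\sup_A|P(A)-P'(A)|$.

3. Proposition 2 and Lemma 3 express cost as an infimum of continuous functions, each of which can only decrease when the sets $Q^C_{G,r}$ grow. So cost is upper semicontinuous in the local-global topology and reverses local-global containment. These are the graphing versions of known results; see [7, §10], [1, §4.3] and [3].
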